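\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\smallskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Resonant Wigner measures on the torus as space-time Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Maci\`{a}'s theorem on high-frequency limits of Wigner
distributions for the Schr\"{o}dinger equation on $\T^{d}$. The theorem
expresses such a limit $\mu$ in terms of the \emph{resonant Wigner measure} of
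the initial data, which evolves by density-matrix Schr\"{o}dinger equations on
the closed geodesics. We observe that the off-diagonal entries of this measure
are exactly the non-trivial space-time Fourier coefficients of $\mu$. The limit
can therefore be taken one entry at a time, and the theorem follows from the
uniqueness of Fourier series. This replaces the operator estimates of the
original proof and the two-microlocal calculus of later ones. It also shows
that $\mu$ determines, in turn, all the off-diagonal entries.
\end{abstract}

\section{Introduction}

This note is concerned with the equation
\[
i\partial_{t}u+\frac{1}{2}\Delta_{x}u=0,\qquad(t,x)\in\R\times\T^{d},\qquad
\T^{d}:=\R^{d}/2\pi\Z^{d},
\]
and with the behavior of its solutions at frequencies of size $1/h$, where $h$
runs through a sequence of positive numbers tending to zero. Let $(u_{h})$ be a
bounded sequence in $L^{2}(\T^{d})$, and write $\widehat{u_{h}}(k)$ for the
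coefficients of $u_{h}$ in the basis $(2\pi)^{-d/2}e^{ik\cdot x}$. The
\emph{Wigner distribution} of the solution $e^{it\Delta_{x}/2}u_{h}$ is the
following distribution on $T^{\ast}\T^{d}=\T^{d}\times\R^{d}$:
\begin{equation}
w_{h}(t):=\frac{1}{(2\pi)^{d}}\sum_{k,j\in\Z^{d}}\widehat{u_{h}}(k)
\overline{\widehat{u_{h}}(j)}\,e^{i(k-j)\cdot x-it(|k|^{2}-|j|^{2})/2}\,
\delta_{h(k+j)/2}(\xi). \label{wigner}
\end{equation}
We assume throughout that there are a finite positive measure $\mu_{0}$ and a
family $\mu\in L^{\infty}(\R;\mathcal{M}_{+}(T^{\ast}\T^{d}))$ of finite
positive measures such that
\begin{equation}
\langle w_{h}(0),a\rangle\rightarrow\langle\mu_{0},a\rangle,\qquad
\int_{\R}\varphi(t)\langle w_{h}(t),a\rangle\,dt\rightarrow
\int_{\R}\varphi(t)\langle\mu(t),a\rangle\,dt, \label{conv}
\end{equation}
for all $a\in C_{c}^{\infty}(T^{\ast}\T^{d})$ and $\varphi\in L^{1}(\R)$. This
can always be arranged by passing to a subsequence \cite{Macia09}. We denote by
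$\sigma:=\int_{\T^{d}}\mu_{0}(dx,\cdot)$ the projection of $\mu_{0}$ on
$\R^{d}$.\smallskip

\noindent\emph{The structure of the limits.} The measure $\mu_{0}$ does not
determine $\mu$ \cite{Macia09}. The missing information was identified by
Maci\`{a} in \cite{Macia10}. Let $\W$ be the set of lines through the origin of
$\R^{d}$ that contain a non-zero point of $\Z^{d}$. For $\omega\in\W$, let
$I_{\omega}$ be the hyperplane orthogonal to $\omega$, and let
$\gamma_{\omega}$ be the closed geodesic onto which $\omega$ projects in
$\T^{d}$.

\begin{theorem}[Maci\`{a}]\label{ThmMain}
Suppose that (\ref{conv}) holds. Then, for a.e. $t\in\R$,
\begin{equation}
\mu(t)=\sum_{\omega\in\W}\rho_{\omega}^{t}+\frac{1}{(2\pi)^{d}}\,dx\,
\sigma(d\xi)\qquad\text{in }\mathcal{D}^{\prime}(T^{\ast}\T^{d}). \label{main}
\end{equation}
For every $t\in\R$ and $\omega\in\W$, the term $\rho_{\omega}^{t}$ is a finite
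signed measure carried by $\T^{d}\times I_{\omega}$ and invariant under the
geodesic flow. It has a density with respect to $dx\,\sigma(d\xi)$, of mean
zero in $x$; in particular, its projection on $\T^{d}$ is absolutely
continuous.

\noindent The measures $\rho_{\omega}^{t}$ are uniquely determined by
$(u_{h})$. They are computed from an operator-valued measure attached to the
initial data, by solving the density-matrix Schr\"{o}dinger equation on
$\gamma_{\omega}$.
\end{theorem}

The last sentence is made explicit in Theorem \ref{ThmLaw} below. These two
statements contain the main result of \cite{Macia10}, namely Theorem 2 and its
precise form, Theorem 9.\footnote{Numbers refer to the arXiv version. That
article also assumes that $(u_{h})$ is \emph{$h$-oscillating}, \emph{i.e.} that
$\limsup_{h\rightarrow0^{+}}\sum_{|k|>K/h}|\widehat{u_{h}}(k)|^{2}\rightarrow0$
as $K\rightarrow\infty$. Our proof does not use this. Two points in the reading
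of the statement are clarified by the examples in Section \ref{SecEx}.} We also
recover the application given there.

\begin{corollary}\label{CorAC}
If $d=2$ and $\sigma(\{0\})=0$ then, for a.e. $t\in\R$, the projection of
$\mu(t)$ on $\T^{2}$ is absolutely continuous.
\end{corollary}

\noindent\emph{Earlier proofs.} For each $\omega$, the operator-valued measure
in Theorem \ref{ThmMain} is the limit of an infinite matrix
$(R_{h}^{mn})_{m,n\in\Z}$ of measures on $I_{\omega}$. The difficulty is that
mass may escape to $|m|=\infty$ as $h\rightarrow0^{+}$, so that limits cannot
be taken term by term in sums over the entries. In \cite{Macia10} this is
overcome by attaching to $\varphi$, $a$ and $\omega$ an operator on
$L^{2}(\gamma_{\omega})$. One Hilbert-Schmidt estimate shows that these
operators are compact and controls their sum over $\omega$; a second one
controls a remainder; the limit is then taken by duality between compact and
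trace-class operators. Anantharaman and Maci\`{a} \cite{AM}, and later the same
authors with Fermanian-Kammerer \cite{AFM}, analyse the escaping mass by means
of two-microlocal calculus. Their method is longer and gives more: it covers
potentials and other integrable Hamiltonians, and yields absolute continuity in
every dimension.\smallskip

\noindent\emph{The role of periodicity.} The distribution (\ref{wigner}) is
$4\pi$-periodic in $t$, so it is enough to test it against functions
$e^{i\tau t/2}e^{-iq\cdot x}b(\xi)$ with $\tau\in\Z$ and $q\in\Z^{d}$. Such a
function selects the pairs $(k,j)$ for which
\[
k-j=q,\qquad|k|^{2}-|j|^{2}=\tau.
\]
When $q\neq0$, these equations fix the components of both $k$ and $j$ in the
direction of $q$. They therefore select \emph{a single entry of a single
matrix}. No sum over $m$, $n$ or $\omega$ has to be exchanged with the limit,
and the estimates described above are not needed.

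The underlying fact, that a chord of a parabola determines its endpoints, is
classical. It is the analogue of the argument of Cooke \cite{Cooke} and Zygmund
\cite{Zygmund} for the circle, and it gives the $L^{4}$ estimate for
Schr\"{o}dinger's equation on $\T$ (see \cite{Bourgain}). A\"{\i}ssiou,
Jakobson and Maci\`{a} \cite{AJM} write the space-time Fourier coefficients of
$|e^{it\Delta}u|^{2}$ as sums over lattice hyperplanes in order to bound them
in $\ell^{d+1}$. A similar injectivity is used inside the estimate of
\cite[Lemma 10]{Macia10}. Our contribution is to use this fact as an identity
that computes the limit. The matrices $(R_{h}^{mn})$, their domination by
$\sigma$, and the grouping of Fourier modes along lines are all taken from
\cite{Macia10}; Radon-Nikodym densities of operator-valued measures appear in
G\'{e}rard's article \cite{Gerard}. We prove what we need about these objects,
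and rely only on textbook measure theory, Fourier series and the spectral
theorem for trace-class operators.

\section{The resonant Wigner matrix}

\subsection{Notation and definition}

For each $\omega\in\W$, fix a generator $p=p_{\omega}$ of the group
$\omega\cap\Z^{d}$. We omit the index $\omega$ when only one line is involved.
Arc-length identifies $\gamma_{\omega}$ with $\R/L\Z$, where $L:=2\pi|p|$, and
the functions $\phi_{m}(s):=L^{-1/2}e^{ims/|p|}$, $m\in\Z$, are an orthonormal
basis of $L^{2}(\gamma_{\omega})$. The entries of an operator $A$ on this space
are written $A^{mn}:=(A\phi_{n}|\phi_{m})$. Let $k^{\perp}$ be the orthogonal
projection of $k$ on $I_{\omega}$, so that
\begin{equation}
k=k^{\perp}+\frac{k\cdot p}{|p|^{2}}\,p. \label{split}
\end{equation}
The \emph{resonant Wigner distribution} of $u_{h}$ is the matrix of measures on
$I_{\omega}\subset\R^{d}$ given by
\begin{equation}
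R_{h}^{mn}:=\sum_{\substack{k\cdot p=m,\ j\cdot p=n\\k^{\perp}=j^{\perp}}}
\widehat{u_{h}}(k)\overline{\widehat{u_{h}}(j)}\,\delta_{hk^{\perp}},\qquad
m,n\in\Z. \label{defR}
\end{equation}
The condition $k^{\perp}=j^{\perp}$ means that $k-j\in\Z p$; hence
$R_{h}^{mn}=0$ unless $|p|^{2}$ divides $m-n$. Since $k$ and $j$ determine each
other in (\ref{defR}), the Cauchy-Schwarz inequality bounds the total variation
of $R_{h}^{mn}$ by $\Vert u_{h}\Vert_{L^{2}}^{2}$. There are countably many
triples $(\omega,m,n)$, so along a subsequence every $R_{h}^{mn}$ converges
vaguely to a finite complex measure $R^{mn}$. Any family of limits
$R_{\omega}=(R^{mn})$, $\omega\in\W$, obtained in this way is called a
\emph{resonant Wigner measure} of $(u_{h})$.\footnote{In \cite{Macia10} the
convergence is tested against functions with values in the compact operators.
The two notions agree, because the traces are uniformly bounded and finite
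matrices are dense among compact operators.}

\subsection{Positivity and trace densities}

\begin{lemma}\label{LemmaPos}
There are non-negative operators $M(\xi)$, $\xi\in\R^{d}$, on
$L^{2}(\gamma_{\omega})$, with Borel entries and $\tr M(\xi)\leq1$, such that
$R^{mn}=M^{mn}(\xi)\,\sigma(d\xi)$. Moreover, $M^{mn}(\xi)=0$ unless
$\xi\in I_{\omega}$ and $|p|^{2}$ divides $m-n$.
\end{lemma}

\begin{proof}
Let $(z_{m})$ be a finitely supported sequence, let $N\in\mathbb{N}$, and let
$b\in C_{c}^{\infty}(\R^{d})$ be non-negative. Then
\begin{align*}
\sum_{m,n}\overline{z_{m}}z_{n}R_{h}^{mn}
&=\sum_{r\in I_{\omega}}\Big|\sum_{k^{\perp}=r}\overline{z_{k\cdot p}}\,
\widehat{u_{h}}(k)\Big|^{2}\delta_{hr}\geq0,\\
\sum_{|m|\leq N}\int b\,dR_{h}^{mm}
&=\sum_{|k\cdot p|\leq N}b(hk^{\perp})|\widehat{u_{h}}(k)|^{2}
\leq\langle w_{h}(0),b\rangle+O(h),
\end{align*}
because $|hk-hk^{\perp}|\leq hN$ in the last sum and
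$\langle w_{h}(0),b\rangle=\sum_{k}b(hk)|\widehat{u_{h}}(k)|^{2}$. In the
limit,
\begin{equation}
\sum_{m,n}\overline{z_{m}}z_{n}R^{mn}\geq0,\qquad\sum_{|m|\leq N}R^{mm}
\leq\sigma. \label{pos}
\end{equation}
If $\sigma(B)=0$, the matrix $(R^{mn}(B))$ is thus non-negative with zero
diagonal, and so it vanishes. Hence each $R^{mn}$ has a density $M^{mn}$ with
respect to $\sigma$. Applying (\ref{pos}) to all $N$ and all $(z_{m})$ with
values in $\mathbb{Q}+i\mathbb{Q}$, we find that $(M^{mn}(\xi))$ is
non-negative with trace at most one, for $\sigma$-a.e. $\xi$. As
$|M^{mn}|^{2}\leq M^{mm}M^{nn}$, it is the matrix of a bounded operator. The
last assertion of the lemma is inherited from $R^{mn}$ for $\sigma$-a.e. $\xi$.
Set $M(\xi):=0$ on the exceptional set.
\end{proof}

A non-negative trace-class operator on $L^{2}(\gamma_{\omega})$ can be written
$A=\sum_{i}(\,\cdot\,|f_{i})f_{i}$ with $\sum_{i}\Vert f_{i}\Vert^{2}=\tr A$.
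Its \emph{trace density} is the non-negative integrable function
$\theta[A]:=\sum_{i}|f_{i}|^{2}$. Expanding each $f_{i}$ in the basis
$(\phi_{m})$ gives
\begin{equation}
\int_{\gamma_{\omega}}e^{-ils/|p|}\,\theta[A](s)\,ds=\sum_{m-n=l}A^{mn},\qquad
\sum_{m-n=l}|A^{mn}|\leq\tr A,\qquad l\in\Z. \label{density}
\end{equation}

\section{Resonant Wigner measures and Fourier series in time}

Let $\partial_{\omega}^{2}$ be the Laplacian of $\gamma_{\omega}$. The solution
of the density-matrix Schr\"{o}dinger equation
\begin{equation}
i\partial_{t}M^{t}(\xi)=\Big[-\frac{1}{2}\partial_{\omega}^{2},M^{t}(\xi)\Big],
\qquad M^{0}(\xi)=M(\xi), \label{DM}
\end{equation}
is the non-negative operator
$M^{t}(\xi)=e^{it\partial_{\omega}^{2}/2}M(\xi)e^{-it\partial_{\omega}^{2}/2}$,
whose entries are $e^{-it(m^{2}-n^{2})/(2|p|^{2})}M^{mn}(\xi)$. By Lemma
\ref{LemmaPos} and (\ref{density}), its trace density has period $2\pi/|p|$.
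Therefore
\begin{equation}
g_{\omega}^{t}(x,\xi):=L\,\theta[M^{t}(\xi)]\Big(\frac{p\cdot x}{|p|}\Big)
-\tr M(\xi) \label{defg}
\end{equation}
is a real function of $x\in\T^{d}$ with
$(2\pi)^{-d}\int|g_{\omega}^{t}(x,\xi)|\,dx\leq2$, and its Fourier series is
\begin{equation}
\sum_{\ell\neq0}e^{i\ell p\cdot x}\sum_{m-n=\ell|p|^{2}}e^{-it\ell(m+n)/2}
M^{mn}(\xi). \label{series}
\end{equation}
The Fej\'{e}r means of this series in the variable $p\cdot x$ are Borel
functions of $(x,\xi)$. For each $\xi$, they satisfy the same bound as
$g_{\omega}^{t}(\cdot,\xi)$ and converge to it in $L^{1}(\T^{d})$. By dominated
convergence, $g_{\omega}^{t}$ defines an element of $L^{1}(dx\,\sigma(d\xi))$.
We can now state the propagation law.

\begin{theorem}\label{ThmLaw}
Suppose that (\ref{conv}) holds, and let $(R_{\omega})$ be any resonant Wigner
measure of $(u_{h})$. Define $g_{\omega}^{t}$ by (\ref{DM}) and (\ref{defg}).
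Then (\ref{main}) holds with
\begin{equation}
\rho_{\omega}^{t}:=\frac{1}{(2\pi)^{d}}\,g_{\omega}^{t}(x,\xi)\,dx\,
\sigma(d\xi), \label{defrho}
\end{equation}
and these measures do not depend on the choice of $(R_{\omega})$.
\end{theorem}

In the notation of \cite[Theorem 9]{Macia10}, $M^{t}\sigma$ is the
operator-valued measure $\mu_{\mathcal{R}}^{t}(\omega,\cdot)$, and
$\theta[M^{t}]\,ds\,\sigma$ is its trace density $\tilde{\rho}_{\omega}^{t}$.
Formula (\ref{defrho}) subtracts from $\tilde{\rho}_{\omega}^{t}$ its mean over
$\gamma_{\omega}$, and applies the extension operator
$\mathcal{E}_{\omega}f(x)=(2\pi)^{-d}Lf(p\cdot x/|p|)$ used there.

The only step that involves both the evolution and the limit
$h\rightarrow0^{+}$ is the following.

\begin{lemma}\label{LemmaCoef}
Let $a(x,\xi)=e^{-i\ell p\cdot x}b(\xi)$, where $\ell\in\Z\setminus\{0\}$ and
$b\in C_{c}^{\infty}(\R^{d})$. Given $\tau\in\Z$, there is at most one pair
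$(m,n)\in\Z^{2}$ with $m-n=\ell|p|^{2}$ and $\ell(m+n)=\tau$. For every
interval $J$ of length $4\pi$,
\[
\frac{1}{4\pi}\int_{J}e^{i\tau t/2}\langle\mu(t),a\rangle\,dt=
\begin{cases}
\int b\,dR^{mn} & \text{if this pair exists,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The two equations determine $m-n$ and $m+n$, whence the first claim. Now
(\ref{wigner}) gives the finite sum
\[
\langle w_{h}(t),a\rangle=\sum_{k-j=\ell p}e^{-it\ell p\cdot(k+j)/2}\,
b\Big(h\frac{k+j}{2}\Big)\widehat{u_{h}}(k)\overline{\widehat{u_{h}}(j)}.
\]
Group its terms according to $m=k\cdot p$ and $n=j\cdot p$. By (\ref{split}),
the condition $k-j=\ell p$ says that $k^{\perp}=j^{\perp}$ and
$m-n=\ell|p|^{2}$. Hence
\[
\langle w_{h}(t),a\rangle=\sum_{m-n=\ell|p|^{2}}e^{-it\ell(m+n)/2}
\int b\Big(\xi+h\frac{m+n}{2|p|^{2}}\,p\Big)R_{h}^{mn}(d\xi).
\]
Multiply by $e^{i\tau t/2}$ and average over $J$. On the right only the
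integral with $\ell(m+n)=\tau$ remains, if there is one. Its indices do not
depend on $h$, the function $b$ is uniformly continuous, and the measures
$R_{h}^{mn}$ are uniformly bounded. So this integral tends to
$\int b\,dR^{mn}$ along the subsequence defining $R_{\omega}$. On the left,
apply (\ref{conv}) with $\varphi(t)=(4\pi)^{-1}\mathbf{1}_{J}(t)e^{i\tau t/2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmMain} and \ref{ThmLaw}]
Define $\rho_{\omega}^{t}$ by (\ref{defrho}). The function $g_{\omega}^{t}$ is
real and integrable, has mean zero in $x$, vanishes for $\xi\notin I_{\omega}$,
and depends on $x$ only through $p\cdot x$. In particular,
$g_{\omega}^{t}(x+s\xi,\xi)=g_{\omega}^{t}(x,\xi)$ for all $s\in\R$. This gives
the properties of $\rho_{\omega}^{t}$ listed in Theorem \ref{ThmMain}.

We first check (\ref{main}) on $a=e^{-iq\cdot x}b(\xi)$, with $q\in\Z^{d}$ and
$b\in C_{c}^{\infty}(\R^{d})$. If $q=0$ then $\langle w_{h}(t),a\rangle$ does
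not depend on $t$, so both sides give $\int b\,d\sigma$ for a.e. $t$. If
$q\neq0$ then $q=\ell p_{\omega}$ for exactly one $\omega$ and one $\ell\neq0$.
By (\ref{series}), the only term on the right of (\ref{main}) that contributes
is
\begin{equation}
\langle\rho_{\omega}^{t},a\rangle=\sum_{m-n=\ell|p|^{2}}e^{-it\ell(m+n)/2}
\int b\,dR^{mn}, \label{coefrho}
\end{equation}
where the series converges absolutely by (\ref{density}). Lemma \ref{LemmaCoef}
says that $\langle\mu(t),a\rangle$ has the same Fourier coefficients as
(\ref{coefrho}) on every interval of length $4\pi$. The two functions are
therefore equal for a.e. $t$.

Let $q$ range over $\Z^{d}$, and $b$ over a countable uniformly dense subset of
$C_{c}^{\infty}(\R^{d})$. We obtain one null set of times outside which
(\ref{main}) holds on all the functions $e^{-iq\cdot x}b(\xi)$. Any
$a\in C_{c}^{\infty}(T^{\ast}\T^{d})$ is a sum
$\sum_{q}e^{-iq\cdot x}b_{q}(\xi)$ with $\sum_{q}\sup|b_{q}|<\infty$. Summing
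over $q$, and grouping the $q\neq0$ by lines, proves (\ref{main}), with
$\sum_{\omega}\langle\rho_{\omega}^{t},a\rangle$ absolutely convergent.

Finally, by Lemma \ref{LemmaCoef}, each entry $R^{mn}$ with $m\neq n$ is either
zero or a Fourier coefficient of $\mu$. It is thus the same for all
subsequences, that is, it is the limit of the whole sequence $(R_{h}^{mn})$. By
(\ref{coefrho}), $\rho_{\omega}^{t}$ involves only these entries, so it is
uniquely determined by $(u_{h})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorAC}]
In the plane, two distinct lines $I_{\omega}$ meet only at the origin. Hence the
total variations satisfy
$\sum_{\omega}\Vert\rho_{\omega}^{t}\Vert\leq2\sum_{\omega}\sigma(I_{\omega})
\leq2\sigma(\R^{2})$. The series in (\ref{main}) then converges in
$L^{1}(dx\,\sigma(d\xi))$, and it remains to integrate in $\xi$.
\end{proof}

\section{\label{SecEx}Further consequences and examples}

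The proof identifies exactly which part of the initial data is seen by the
limit.

\begin{proposition}
Two sequences satisfying (\ref{conv}) have the same limit $\mu$ if and only if
they have the same $\sigma$ and the same entries $R_{\omega}^{mn}$, for all
$\omega\in\W$ and $m\neq n$. Moreover, $\rho_{\omega}^{t}$ vanishes for every
$t$ if and only if $R_{\omega}$ is diagonal.
\end{proposition}

\begin{proof}
These data determine $\mu$ by (\ref{main}) and (\ref{coefrho}). Conversely,
$\sigma$ is the projection of $\mu(t)$ on $\R^{d}$ for a.e. $t$, and Lemma
\ref{LemmaCoef} recovers the off-diagonal entries. The second claim follows
from (\ref{coefrho}), whose frequencies are distinct.
\end{proof}

We end with two examples, both $h$-oscillating and both in dimension two, which
show how the statement of the theorem has to be read.\smallskip

\noindent\emph{The initial datum of the propagation law.} In
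\cite[Theorem 2]{Macia10}, $\rho_{\omega}^{t}$ is said to be computable from
$\rho_{\omega}^{0}$. The datum must be understood to be the operator-valued
measure $R_{\omega}$, as it is in \cite[Theorem 9]{Macia10} and in Theorem
\ref{ThmLaw}; the scalar measure alone does not suffice. Indeed, take
$1/h\in\mathbb{N}$ and $u_{h}^{\pm}:=(1+e^{\pm ix_{1}})e^{ix_{2}/h}$. For
$\omega=\R(1,0)$, formulas (\ref{defR}) and (\ref{coefrho}) give
\[
\rho_{\omega}^{t}=2\cos(x_{1}\mp t/2)\,dx\,\delta_{(0,1)}(\xi).
\]
These two families coincide at $t=0$ and differ for $t\notin2\pi\Z$.\smallskip

\noindent\emph{The convergence of the series.} In \cite{Macia10}, as here,
identity (\ref{main}) is established by comparing Fourier coefficients in $x$.
The series need not converge absolutely in total variation. Take, for all $h$,
\[
u_{h}=u:=1+\sum_{n\geq1}n^{-1}e^{i(x_{1}+nx_{2})},\qquad\text{so that}\quad
\mu(t)=|e^{it\Delta_{x}/2}u|^{2}\,dx\,\delta_{0}(\xi).
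\]
The coefficient of $e^{i(x_{1}+nx_{2})}$ in $|e^{it\Delta_{x}/2}u|^{2}$ has
modulus $1/n$ for $n\geq1$. Since the vectors $(1,n)$ span distinct lines,
$\sum_{\omega}\Vert\rho_{\omega}^{t}\Vert=\infty$ for every $t$.

\end{document}
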